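# Statistical solutions of the Euler equations for vortex sheets of arbitrary sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct trajectory statistical solutions of the two-dimensional Euler equations for every initial distribution of vortex-sheet data, with no condition on the sign or the support of the vorticity. Neither the mean energy nor the mean total variation of the vorticity ever exceeds its initial value. We also show that every such datum has a weak solution which satisfies the energy inequality and whose total variation exceeds the initial one by an arbitrarily small amount. Statistical solutions in phase space are obtained under a moment condition that is quadratic up to a logarithm.

## 1 Introduction and main results

This paper concerns the incompressible Euler equations
$$\partial_tu+\operatorname{div}(u\otimes u)+\nabla p=0,\qquad \operatorname{div}u=0\qquad\text{on }\mathbb R^2\times(0,T),$$
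when the initial vorticity $\omega(u_0)=\partial_1u_0^2-\partial_2u_0^1$ is a finite signed measure.

Compactness methods give weak solutions for bounded vorticity [Y], for vorticity in $L^p$ [DM] or $L^1$ [VW], and for measures of one sign [D]. These solutions inherit two bounds from smooth flows, one for the energy and one for the total variation of the vorticity. In the framework of Bronzi, Mondaini and Rosa [BMR], Wagner and Wiedemann [WW] built statistical solutions in each of these classes, for which the bounds hold in the mean. For singular measures they need nonnegative, compactly supported vorticity. For statistical solutions in phase space they also need an exponential moment of the circulation. We remove the conditions on sign and support, and we weaken the moment condition.

Let $H$ be the space of divergence-free fields in $L^2$. Fix a smooth stationary field $\Sigma$ whose vorticity is radial, compactly supported and of integral $1$, and put $\Lambda=\|\nabla\Sigma\|_\infty$. Let $\mathbb E$ consist of the fields $u=m\Sigma+u_{kin}$ with $m=m(u)\in\mathbb R$ and $u_{kin}\in H$, normed by $|m|+\|u_{kin}\|_2$. Our space of data is
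$$X_0=\{u\in\mathbb E:\ \omega(u)\text{ is a finite signed measure}\},\qquad \|u\|_{X_0}=\|u\|_{\mathbb E}+\|\omega(u)\|_{\mathcal M}.$$
By a *solution* we mean a weak solution that is weakly continuous in $\mathbb E$, bounded in $X_0$, and has constant $m$. Its *mass* and *energy* are
$$M_u(t)=\|\omega(u(t))\|_{\mathcal M},\qquad E_u(t)=\|u_{kin}(t)\|_2^2+2m\int_0^t\!\!\int u_{kin}\otimes u_{kin}:\nabla\Sigma\,dx\,ds. \tag{1.1}$$
Smooth flows conserve both. For $m=0$, $E_u(t)$ is simply $\|u(t)\|_2^2$. We write $\Pi_t$ for evaluation at time $t$.

**Theorem 1.1.** *Let $\mu_0$ be any Borel probability measure on $X_0$.*

**I)** *Let $\eta:(0,T]\to(0,1]$ be continuous and nondecreasing. There is a trajectory statistical solution $\rho=\int\rho^{u_0}\,d\mu_0(u_0)$ with $\Pi_0\rho=\mu_0$, where $\rho^{u_0}$ is carried by solutions with datum $u_0$, such that for all $u_0\in X_0$ and all $t$*
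$$\int M_u(t)\,d\rho^{u_0}(u)\le\|\omega(u_0)\|_{\mathcal M},\qquad \int E_u(t)\,d\rho^{u_0}(u)\le\|u_{0,kin}\|_2^2. \tag{1.2}$$
*Along each trajectory, $M_u(t)\le M_u(0)+\eta(t)$ and $E_u(t)\le E_u(0)+\eta(t)$. Moreover, for all $t$,*
$$\int\|\omega(u(t))\|_{\mathcal M}\,d\rho\le\int\|\omega(u_0)\|_{\mathcal M}\,d\mu_0,\qquad \int\|u_{kin}(t)\|_2\,d\rho\le\int e^{\Lambda|m(u_0)|t}\|u_{0,kin}\|_2\,d\mu_0. \tag{1.3}$$

**II)** *For every $\varepsilon\in(0,1]$, every $u_0\in X_0$ is the datum of a solution with*
$$E_u(t)\le E_u(0),\qquad M_u(t)\le M_u(0)+\varepsilon\qquad\text{for all }t\in[0,T]. \tag{1.4}$$
*There is a trajectory statistical solution $\rho$ with $\Pi_0\rho=\mu_0$ that is carried by such solutions.*

**III)** *If*
$$\int\min\Big\{\|\omega(u_0)\|_{\mathcal M}^2,\ \|u_{0,kin}\|_2^2+m(u_0)^2\log\big(2+|m(u_0)|\big)\Big\}\,d\mu_0(u_0)<\infty, \tag{1.5}$$
*then in both cases $\{\Pi_t\rho\}$ is a statistical solution in phase space.*

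The inequalities (1.3) are those proved in [WW] for nonnegative vortex sheets.

Two recent papers are closest to ours. Li [L] proved that a compactly supported signed vortex sheet has a weak solution with $M_u(t)\le M_u(0)+\varepsilon$. His theorem does not assert an energy inequality. Demmel and Wiedemann [DW] proved that every $L^2$ datum on the torus has a weak solution satisfying the energy inequality. Their theorem gives no control of the vorticity. Part II) obtains both properties for one solution. Part I) removes the loss $\varepsilon$ in the mean and keeps the energy inequality in the mean.

Our convex integration uses the moving blocks, time averages and time correctors of Bruè, Colombo and Kumar [BCK], which Li adapted to the plane and to $L^1$ vorticity. We replace their dipoles by thin jets, related to those of [BCV], because we can afford to waste almost no energy. It is already remarked in [BCK] that jets can reach $L^1$ vorticity. From [DW] we take mollification at a time-dependent scale, and the idea of gaining energy by restarting a subsolution and averaging.

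The further ingredients are the following.

- Concentrations can be removed at an arbitrarily small cost (Lemma 2.4).
- Hence either a solution satisfies both bounds for a short time, or solutions can lose mass and energy arbitrarily early (Proposition 2.7). In the second case a random choice among them gives (1.2).
- Averaging subsolutions that lose given amounts of energy as early as possible keeps the vorticity bounded in part II).

We do not prove that a single solution satisfies (1.4) with $\varepsilon=0$. Nor do we claim that our solutions are inviscid limits, as those in [WW] are.

The rest of this section collects preliminaries. Section 2 proves I) and II), and Section 3 proves III).

### 1.1 Preliminaries on the Euler equations

Let $Y$ be the space of smooth, compactly supported, divergence-free fields. We write $f\equiv g$ if $f$ and $g$ agree when tested against $Y$, and $\mathbb P$ for the Leray projection. Fix a radial probability density $\varphi\in C_c^\infty(B_1)$ and put $\varphi_r=r^{-2}\varphi(\cdot/r)$ and $A_rf=\varphi_r*f$. Perturbations $z\in H$ are measured in the norm
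$$\|z\|_Z=\|z\|_2+\|z\|_{3/2}+\|\omega(z)\|_1 .$$
Since $\Sigma\in L^3$, we have $\|u\otimes z\|_1\le C\|u\|_{\mathbb E}\|z\|_Z$.

We use three standard facts (see [C] and [WW, Section 1.1]). Every $u\in X_0$ is given by the Biot–Savart law. Its vorticity has no atoms. If $\omega(u_0)\in L^1\cap L^\infty$, then $u_0$ has a Yudovich solution, which conserves all $L^p$ norms of the vorticity. Testing the equation with $u_{kin}$ shows that this solution also conserves $E_u$.

**Lemma 1.2.** *Let $f\in L^1(\mathbb R^2;\mathbb R^2)$ and $u\in X_0$.*

*(i) $f-A_rf=\operatorname{div}S_rf$, where $S_r$ is a convolution operator with values in the symmetric matrices and $\|S_rf\|_1\le Cr\|f\|_1$.*

*(ii) $r^{-1}\|u-A_ru\|_1+\|\partial_rA_ru\|_1+r\|A_ru\|_\infty\le C\|\omega(u)\|_{\mathcal M}$.*

*Proof.* Let $G=\frac1{2\pi}\log|x|$, $\Psi=G-\varphi*G$ and $\Psi_r=\Psi(\cdot/r)$. By the mean value property $\Psi$ is supported in $\overline B_1$. Also $\Delta\Psi_r=\delta_0-\varphi_r$ and $\|\nabla\Psi_r\|_1=Cr$.

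For (i), put $q=\Psi_r*f$ and $S_rf=\nabla q+\nabla q^T-(\operatorname{div}q)\mathrm{Id}$. For (ii), note that $u-A_ru=\nabla^\perp\Psi_r*\omega(u)$ and that $x\cdot\nabla\Psi\in C_c^\infty$. The last bound follows from the Biot–Savart law. ∎

We also need the symmetrised nonlinearity of Delort and Schochet [D, S]. For $u\in X_0$, $\omega=\omega(u)$ and $\xi\in Y$,
$$\int u\otimes u:\nabla\xi\,dx=\frac1{4\pi}\iint\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}\,d\omega(x)\,d\omega(y). \tag{1.6}$$

**Lemma 1.3.** *(i) $\operatorname{div}(u\otimes u)\equiv\operatorname{div}\Xi[u]$ for a symmetric matrix measure $\Xi[u]$ of total variation at most $\|\omega(u)\|^2_{\mathcal M}$.*

*(ii) If $u_k$ is bounded in $X_0$, $u_k\rightharpoonup u$ in $\mathbb E$, and $|\omega(u_k)|\to|\omega(u)|$ vaguely, then $\int u_k\otimes u_k:\nabla\xi\to\int u\otimes u:\nabla\xi$.*

*Proof.* For (i), write $\xi(x)-\xi(y)$ in (1.6) as an integral of $\nabla\xi$ along the segment from $y$ to $x$. For (ii), the kernel in (1.6) is bounded, continuous off the diagonal, and tends to zero at infinity. The diagonal is null for $|\omega(u)|\otimes|\omega(u)|$. ∎

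**Definition 1.4.** A *subsolution* is a pair $(u,Q)$ with
$$\partial_tu+\operatorname{div}(u\otimes u+Q)\equiv0 .$$
Here $u:[0,T]\to X_0$ is weakly continuous in $\mathbb E$ and has constant $m$. The *defect* $Q$ is a weakly-$*$ measurable family of positive semidefinite matrix measures. We put $|Q|(t)=\int\operatorname{tr}Q(t)$ and require $\|u(t)\|_{X_0}+|Q|(t)\le B$ for some $B$, called a *bound* for the subsolution.

Inequalities involving $Q$ are meant for almost every $t$. A symmetric error $\operatorname{div}R$ on the right-hand side can be turned into a defect: add $|R|\mathrm{Id}-R\ge0$ to $Q$, where $|R|$ is the pointwise Frobenius norm. This increases $|Q|$ by at most $4\|R\|_1$.

Let $v=u_{kin}$, and let $\xi_L=\chi(|x|/L)\Sigma\in Y$ for a cutoff $\chi$ equal to $1$ near $0$. Testing the equation with $\xi_L$ gives
$$\langle v(t)-v(0),\Sigma\rangle:=\lim_{L\to\infty}\int(v(t)-v(0))\cdot\xi_L\,dx=\int_0^t\!\!\int\nabla\Sigma:(v\otimes v\,dx+dQ)\,ds. \tag{1.7}$$
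Indeed, $\Sigma$ is stationary, and the mixed terms vanish in the limit because $\Sigma\cdot\nabla\Sigma$ and $\nabla|\Sigma|^2$ are gradients in $L^2$. The limit is uniform among subsolutions with a common bound. We define
$$E_u(t)=\|v(t)\|_2^2+2m\langle v(t)-v(0),\Sigma\rangle,$$
which agrees with (1.1) when $Q=0$. The second term is Lipschitz in $t$. The increments $E_u(t)-E_u(s)$ depend only on $u(t)$ and $u(s)$, so they add under concatenation. By Gronwall's lemma,
$$E_u+|Q|\le E_u(0)+2\quad\Longrightarrow\quad\|v\|_2^2+|Q|\le(\|v(0)\|_2^2+2)\,e^{2\Lambda|m|T}. \tag{1.8}$$

**Lemma 1.5.** *Let $(u_n,Q_n)$ be subsolutions with a common bound and the same $m$.*

*(i) Along a subsequence, $u_n(t_n)\rightharpoonup u(t)$ whenever $t_n\to t$, where $(u,Q)$ is a subsolution. The quantities $M_u(t)$, $E_u(t)$ and $\int_I(E_u+|Q|)\,dt$, for intervals $I$, are lower semicontinuous under this convergence. So is $\int_I|Q|\,dt$ if $u_n\to u$ in $L^2_{loc}(\mathbb R^2\times I)$.*

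*(ii) If the $u_n$ have the same datum, then every countable convex combination $\bar u=\sum p_nu_n$ is a subsolution. It satisfies $M_{\bar u}\le\sum p_nM_{u_n}$, $E_{\bar u}\le\sum p_nE_{u_n}$ and $E_{\bar u}+|\bar Q|=\sum p_n(E_{u_n}+|Q_n|)$.*

*Proof.* For (i), the functions $\int u_n\cdot\xi\,dx$ are equi-Lipschitz for each $\xi\in Y$. Let $v\otimes v+Q$ be a vague limit of $v_n\otimes v_n+Q_n$ in space-time. Then $Q\ge0$ by convexity. The terms containing $\Sigma$ converge, because the limit in (1.7) is uniform.

For (ii), take $\bar Q=\sum p_n\big(Q_n+(u_n-\bar u)\otimes(u_n-\bar u)\big)$. ∎

### 1.2 Preliminaries on statistical solutions

Let $X=H^{-2}_{loc}(\mathbb R^2;\mathbb R^2)$ and $\mathcal X=C([0,T];X)$. Both spaces are Polish, and every solution belongs to $\mathcal X$. The sets $X_0$ and $\mathbb E$ are Borel in $X$, and $\mathbb E$ and $X$ induce the same Borel sets on them [K, Theorem 15.1].

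Following [BMR, WW], a *trajectory statistical solution* is a Borel probability measure on $\mathcal X$ that gives full measure to a Borel set of solutions. Inner regularity is automatic here.

A family $\{\rho_t\}$ of Borel probability measures on $X$, carried by $\mathbb E$, is a *statistical solution in phase space* if the following hold.

- The map $t\mapsto\int\psi\,d\rho_t$ is continuous for all $\psi\in C_b(X)$.
- For each $\xi\in Y$, the function $u\mapsto\int u\otimes u:\nabla\xi\,dx$ is integrable with respect to $d\rho_t\,dt$.
- For all $\Phi(u)=\phi(\langle u,\xi_1\rangle,\dots,\langle u,\xi_k\rangle)$ with $\phi\in C_c^1(\mathbb R^k)$ and $\xi_j\in Y$, and all $t'\le t$,
$$\int\Phi\,d\rho_t=\int\Phi\,d\rho_{t'}+\int_{t'}^t\!\int\!\!\int u\otimes u:\nabla\Phi'(u)\,dx\,d\rho_s(u)\,ds. \tag{1.9}$$

## 2 Trajectory statistical solutions of the Euler equations

### 2.1 From subsolutions to solutions

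Call a subsolution *regular* on an interval $I$ if $u\in C(I;\mathbb E)$ and $Q:I\to L^1$ is piecewise continuous. The latter means that each compact subinterval splits into finitely many intervals on whose interiors $Q$ is uniformly continuous.

**Lemma 2.1.** *Let $(u,Q)$ be regular on $[a,b]$ with $|Q|\le d$, where $d>0$. Let $\kappa\in(0,1]$ and $\varepsilon>0$. There is $w\in C([a,b];Z)$ with $w(a)=w(b)=0$ such that $u+w$ is a regular subsolution on $[a,b]$, with a defect $Q'$, and*
$$|Q'|\le\kappa d,\qquad E_{u+w}\le E_u+|Q|+\kappa d,\qquad \|w\|_Z\le C\kappa^{-3/2}\sqrt d,\qquad\|w\|_{3/2}\le\varepsilon .$$
*The constant $C$ is universal.*

*Proof.* It suffices to treat $\kappa\le1/4$ and to obtain $C\kappa d$ in place of $\kappa d$. The number $\delta>0$ below is small in terms of $\kappa$ and $d$. After subdividing $[a,b]$, we may assume $\|Q(t)-Q_0\|_1\le\delta$ for a fixed positive semidefinite $Q_0\in L^1$.

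*Step 1: the jet.* Choose a unimodal $\beta\in C_c^\infty(0,1)$ with $0\le\beta\le1$, $\beta=1$ on $[\kappa,1-\kappa]$ and $|\beta'|\le C/\kappa$. With $\mu=\kappa^3$, put
$$g(x)=\beta(x_1)\beta(x_2/\mu),\qquad\gamma=\int g\,dx\in[\mu/4,\mu],\qquad W=\mathbb P(ge_1).$$
Then $\|W\|_2^2\le\gamma$, $\|\omega(W)\|_1\le2$, $W\in L^{3/2}$ and $\|g-g^2\|_1\le4\kappa\mu$. By Plancherel's theorem,
$$\|W-ge_1\|_2^2\le C\mu^2\!\int\frac{k_1^2\,|\hat\beta(k_1)|^2}{k_1^2+k_2^2}\,dk\le C\mu^2\|\beta\|_2\|\beta'\|_2\le C\kappa^2\mu .$$
Hence
$$\|W\otimes W-g\,e_1\otimes e_1\|_1\le C\kappa\gamma. \tag{2.1}$$

*Step 2: decomposition of $Q_0$.* For $\ell>0$, $\sigma=\delta\ell$ and a unit vector $\nu$, consider the probability density
$$N_\nu(x)=\|\beta\|_2^{-2}\int_0^1\beta(\theta)^2\,\varphi_\sigma\Big(x-\ell\nu\int_0^\theta\beta\Big)\,d\theta ,$$
which is supported in $B_{2\ell}$. Approximate $Q_0$ in $L^1$ by a finite sum of terms $c(x)\,\nu\otimes\nu$ with $c\ge0$. For small $\ell$, each $c$ is close to $c*N_\nu$, which we approximate by a Riemann sum. We obtain finitely many $c_k>0$, $y_k$ and $\nu_k$ with
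$$\Big\|Q_0-\sum_kc_kN_{\nu_k}(\cdot-y_k)\,\nu_k\otimes\nu_k\Big\|_1\le\delta .$$
Taking traces gives $c:=\sum c_k\le|Q|(t)+C\delta$. If the sum is empty, take $w=0$. Otherwise define $\alpha_0>0$ by $\alpha_0^2\gamma\|\beta\|_2^2=c$.

*Step 3: the perturbation.* Divide $[a,b]$ into equal periods of length $\tau$, and each period into consecutive slots of lengths $\tau_k=\tau c_k/c$. In the $k$-th slot, let $\theta\in[0,1]$ be the rescaled time, write $\nu=\nu_k$, and put
$$\alpha=\alpha_0\beta(\theta),\qquad y(t)=y_k+\ell\nu\int_0^\theta\beta,\qquad r=\alpha_0\tau_k/\ell .$$
Then $y'=\alpha\nu/r$. Let $g_r$ be $r^{-2}g(\cdot/r)$, rotated from $e_1$ to $\nu$ and translated by $y(t)$. Set
$$w_1=\alpha r\,\mathbb P(g_r\nu),\qquad w_2=-A_\sigma w_1,\qquad \Theta=\alpha^2(A_\sigma g_r)\,\nu\otimes\nu .$$
Differentiating gives
$$\partial_t(w_1+w_2)\equiv\alpha'r\,(g_r-A_\sigma g_r)\nu-\operatorname{div}(\alpha^2g_r\,\nu\otimes\nu)+\operatorname{div}\Theta .$$
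By Lemma 1.2(i) and (2.1), it follows that
$$\partial_t(w_1+w_2)+\operatorname{div}(w_1\otimes w_1)\equiv\operatorname{div}(\Theta+R_1),$$
where $R_1$ is symmetric and
$$\|R_1\|_1\le C\kappa\alpha_0^2\gamma+C|\alpha'|r\sigma\gamma\le C(\kappa+\delta/\kappa)\,c .$$

Let $\overline\Theta$ be the mean of $\Theta$ over a period. As $\tau\to0$, it converges in $L^1$ to the sum in Step 2. Put
$$w_3=-\mathbb P\operatorname{div}\int_a^t(\Theta-\overline\Theta)\,ds,\qquad w=w_1+w_2+w_3 .$$
Then $w$ vanishes at $a$ and $b$, and $\partial_t(u+w)+\operatorname{div}\big((u+w)\otimes(u+w)\big)\equiv\operatorname{div}R$ with
$$R=(\overline\Theta-Q)+R_1+(u\otimes w+w\otimes u)+(w\otimes w-w_1\otimes w_1).$$

*Step 4: the limit $\tau\to0$.* Since $\sigma$ is fixed, $\|w_2\|_Z+\|w_3\|_Z=O(\tau)$. By scaling,
$$\|w_1\|_{3/2}=O(\tau^{1/3}),\qquad \|w_1\|_2^2\le\alpha_0^2\gamma\le(1+C\kappa)c,\qquad\|\omega(w_1)\|_1\le2\alpha_0\le C\kappa^{-3/2}\sqrt c .$$
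The set $u([a,b])$ is compact in $\mathbb E$, so it is approximated in $L^2$ by finitely many fields in $L^3$. Therefore $\|u\otimes w\|_1\to0$ uniformly in $t$. This gives $\|R\|_1\le C\kappa d$ and $E_{u+w}=E_u+\|w_1\|_2^2+o(1)$. Finally, turn $R$ into a defect. ∎

The next two results concern a subsolution satisfying, for constants $\bar E$, $\bar M$ and $d>0$,
$$E_u\ge\bar E-d,\qquad E_u+|Q|\le\bar E,\qquad M_u\le\bar M\qquad\text{on }(a,b). \tag{2.2}$$

**Lemma 2.2.** *Assume (2.2) and let $\varepsilon>0$. There is a subsolution $(u',Q')$ that equals $(u,Q)$ outside $(a,b)$, is regular on $(a,b)$, and satisfies there*
$$|Q'|\le2d+\varepsilon,\qquad E_{u'}+|Q'|\le\bar E+\varepsilon,\qquad M_{u'}\le\bar M+\varepsilon .$$

*Proof.* Let $h$ be smooth and positive on $(a,b)$, with $h(t)<\min\{t-a,b-t\}$ and with $h$ and $|h'|$ small. Fix a probability density $\psi\in C_c^\infty(-1,1)$ and write $\overline f(t)=\int\psi(s)f(t+h(t)s)\,ds$. Define
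$$u_1=A_h\overline u,\qquad z=A_1(\overline u-u_1),\qquad u'=u_1+z,\qquad Q_1=A_h\overline{(u\otimes u+Q)}-u_1\otimes u_1\ge0 .$$
Constants in this proof may depend on the bound of $(u,Q)$. By Lemma 1.2, $\|z\|_Z\le Ch$.

With $N=\Xi[u]+Q$ we have $\partial_t\overline u\equiv-\operatorname{div}N'$, where $N'=\int\psi(s)(1+h's)N(t+hs)\,ds$. Put $f=h'\,(\partial_rA_r)|_{r=h}\,\overline u$, so that $\|f\|_1\le C|h'|$. Then
$$\partial_tu'\equiv-\operatorname{div}\big(A_hN'+A_1(N'-A_hN')\big)+(f-A_1f).$$
Here $\operatorname{div}A_h\overline N\equiv\operatorname{div}(u_1\otimes u_1+Q_1)$ and $f-A_1f=\operatorname{div}S_1f$. Consequently
$$\partial_tu'+\operatorname{div}(u'\otimes u'+Q_1)\equiv\operatorname{div}R,\qquad\|R\|_1\le C(h+|h'|).$$
Because of the mollification, $u'$ is continuous in $\mathbb E$, and $Q_1$ and $R$ are continuous in $L^1$. Moreover $u'(t)$ tends weakly to $u(a)$ and $u(b)$ at the endpoints, and $M_{u'}\le\bar M+Ch$.

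Let $\lambda(t)=E_u(t)-\|u_{kin}(t)\|_2^2$, a Lipschitz function. The tensor $Q_1$ is the average of $Q$ plus the covariance of the averaged translates of $u$. Hence
$$\|u_{1,kin}\|_2^2+|Q_1|+\lambda\le\bar E+Ch .$$
Also $E_{u'}=\|u_{1,kin}\|_2^2+\lambda+O(h)$. Indeed, $u'-u$ is, up to a gradient, the divergence of a measure of total variation $O(h)$.

If $t_n\to t\in(a,b)$ and $h_n\to0$, the mollification at time $t_n$ and scale $h_n$ tends weakly to $u(t)$. By lower semicontinuity and compactness, $\|u_{1,kin}\|_2^2+\lambda\ge\bar E-2d$ on any given compact subinterval, provided $h$ is small enough there. Choose $h$ so that this holds on all of $(a,b)$. Then $|Q_1|\le2d+Ch$. Adding the defect that comes from $R$ completes the proof. ∎

**Proposition 2.3.** *Assume (2.2) and let $\kappa\in(0,1]$. There is a subsolution $\tilde u$ that equals $u$ outside $(a,b)$, has zero defect on $(a,b)$, and satisfies*
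$$E_{\tilde u}\le\bar E+\kappa d,\qquad M_{\tilde u}\le\bar M+C\kappa^{-3/2}\sqrt d\qquad\text{on }[a,b].$$
*The constant $C$ is universal.*

*Proof.* Apply Lemma 2.2 with $\varepsilon=\min\{\kappa d/4,\sqrt d\}$. Cut $(a,b)$ into compact intervals that accumulate only at $a$ and $b$. On each of them apply Lemma 2.1 once, with $3d$ and $\kappa/30$ in place of $d$ and $\kappa$. The defect becomes at most $\kappa d/10$, and the energy at most $\bar E+\kappa d/2$.

Now apply Lemma 2.1 repeatedly with parameter $1/4$. The defects decrease geometrically, the perturbations are summable in $Z$, and the energy increments add up to at most $\kappa d/6$. The limit has no defect. We choose the $L^{3/2}$ norms of the perturbations to tend to zero near $a$ and $b$, which preserves weak continuity there. ∎

### 2.2 Subsolutions with small defect

A *profile* is a nondecreasing function $(0,T]\to(0,1]$. For a profile $\varepsilon$, an *$\varepsilon$-subsolution* is a subsolution whose vorticity is bounded on $\mathbb R^2\times[t,T]$ for each $t>0$, and for which
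$$|Q|(t)\le\varepsilon(t),\qquad M_u(t)\le M_u(0)+\varepsilon(t),\qquad E_u(t)\le E_u(0)+\varepsilon(t).$$
We measure what mollification removes by the nonnegative quantities
$$D^M_r(u)=\|\omega(u)\|_{\mathcal M}-\|A_r\omega(u)\|_1,\qquad D^E_r(u)=\|u_{kin}\|_2^2-\|A_ru_{kin}\|_2^2,$$
and we use the scales $r_l=2^{-6^l}$.

**Lemma 2.4.** *Given $B,\delta>0$, $l_0\in\mathbb N$ and $J=[a,b]\subset(0,T]$, there are $l_1$ and $L$ with the following property. Let $(u,Q)$ be a subsolution with bound $B$ whose vorticity is bounded on $\mathbb R^2\times J$, and let $F\in\{M,E\}$. Then there are $l\in[l_0,l_1]$, times $t'<t''$ in $J$, and a subsolution $(\tilde u,\tilde Q)$ that equals $(u,Q)$ on $[0,t']$ and is a Yudovich solution on $[t'',T]$, such that:*

*(i) on $[t',T]$ we have $|\tilde Q|\le\operatorname{ess\,sup}_J|Q|+\delta$, $M_{\tilde u}\le\sup_JM_u+\delta$ and $E_{\tilde u}\le\sup_JE_u+\delta$;*

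*(ii) on $[t'',T]$ we have $F_{\tilde u}\le\sup_JF_u-\frac1{|J|}\int_JD^F_{r_l}(u(t))\,dt+\delta$;*

*(iii) $\|\omega(\tilde u)\|_\infty\le L$ on $[t'',T]$, and $\|\omega(\tilde u)\|_\infty\le L+\sup_J\|\omega(u)\|_\infty$ on $[t',t'']$.*

*Proof.* Constants here may depend on $B$ and $J$.

*Step 1: a gap between scales.* Put $\Gamma_l=\|A_{r_l}u-A_{r_{l-1}}u\|_2$. Then $\sum_l\Gamma_l^2\le C$ at each time. For $u_{kin}$ this follows from Plancherel's theorem, since $\hat\varphi$ has bounded variation along rays. For $\Sigma$ it follows from $\|A_r\Sigma-\Sigma\|_2\le Cr$.

Fix large $n$ and $l'\ge l_0$, put $l_1=l'+n$, and choose $l\in(l',l_1]$ with $\int_J\Gamma_l^2\,dt\le C/n$. Set
$$q=r_{l-1},\qquad r=r_l=q^6,\qquad h=q^5 .$$
For $t'\in[a,b-h]$, put $s(\theta)=t'+h(\theta-\theta^2/2)$ and $[f]=\int_0^1f(s(\theta))\,d\theta$. Write $D(t)=D^F_r(u(t))$. Averaging over $t'$ yields a $t'$ with
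$$[D]-n^{1/4}[\Gamma_l]\ge\frac1{|J|}\int_JD\,dt-C(h+n^{-1/4}).$$
Since $0\le D\le C$, we obtain
$$[\Gamma_l]\le Cn^{-1/4},\qquad[D]\ge\frac1{|J|}\int_JD\,dt-C(h+n^{-1/4}). \tag{2.3}$$

*Step 2: slowing down and freezing.* Let $t''=t'+h$. For $t\in[t',t'']$ put $\theta=(t-t')/h$ and $\lambda=1-\theta$, so that $ds/dt=\lambda$. Below, $u$ and $Q$ are evaluated at $s(\theta)$. Define
$$U=\int_0^\theta A_ru(s(\theta'))\,d\theta',\qquad u^*=\lambda u+U .$$
Then
$$\partial_tu^*+\operatorname{div}(u^*\otimes u^*+\lambda^2Q)\equiv f_0+\operatorname{div}\big(\lambda(u\otimes U+U\otimes u)+U\otimes U\big), \tag{2.4}$$
where $f_0=(A_ru-u)/h$ is divergence free and $\|f_0\|_1\le Cq$.

Let $U_1$ be defined like $U$, with $A_q$ in place of $A_r$, and put $u_1=A_{q^2}u$. By Lemma 1.2,
$$\|U-U_1\|_2\le[\Gamma_l],\qquad\|U-U_1\|_1\le Cq,\qquad\|u-u_1\|_1\|U_1\|_\infty\le Cq .$$
Thus the last tensor in (2.4) equals $P+P'$, where
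$$P=\lambda(u_1\otimes U_1+U_1\otimes u_1)+U_1\otimes U_1,\qquad\|P'\|_1\le C(q+n^{-1/4}).$$
For divergence-free $V$ we have $\operatorname{div}(V\otimes V)\equiv\omega(V)V^\perp$. By polarisation,
$$\operatorname{div}P\equiv f_1:=\lambda\big(\omega(u_1)U_1^\perp+\omega(U_1)u_1^\perp\big)+\omega(U_1)U_1^\perp .$$
All factors are mollified at scale at least $q^2$. Hence $\|\mathbb Pf_1\|_Z\le Cq^{-4}$ and $\|\omega(f_1)\|_\infty\le Cq^{-8}$. The corrector
$$z=-\int_{t'}^t(\mathbb Pf_1+A_1f_0)\,dt$$
therefore satisfies $\|z\|_Z\le Cq$ and $\|\omega(z)\|_\infty\le Cq^{-3}$. The field $\tilde u=u^*+z$ solves
$$\partial_t\tilde u+\operatorname{div}(\tilde u\otimes\tilde u+\lambda^2Q)\equiv\operatorname{div}\big(S_1f_0+P'+u^*\otimes z+z\otimes u^*+z\otimes z\big).$$
The tensor on the right has $L^1$ norm at most $C(q+n^{-1/4})$, and we add the corresponding defect to $\lambda^2Q$. At $t''$ we have $\lambda=0$, so $\|\omega(\tilde u(t''))\|_\infty\le Cr^{-2}$. We continue with the Yudovich solution. This proves (iii).

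*Step 3: mass and energy.* The field $u^*$ is a convex combination of $u(s(\theta))$ and the fields $A_ru(s(\theta'))$. Across $[t',t'']$, the second term of the energy changes by $O(h)$, both for $u$ and for $\tilde u$. By Jensen's inequality, for each $G\in\{M,E\}$,
$$G_{\tilde u}(t)\le\sup_JG_u-\int_0^\theta D^G_r(u(s(\theta')))\,d\theta'+Cq .$$
Together with (2.3), this gives (i) and (ii) once $n$ and $l'$ are large. ∎

**Lemma 2.5.** *For every profile $\varepsilon$, every $u_0\in X_0$ is the datum of an $\varepsilon$-subsolution.*

*Proof.* Let $T_n=2^{-n}T$ and $J_n=[T_{n+1},T_n]$ for $n\ge0$. Choose $\delta_n>0$ with $\sum_{k\ge n}\delta_k\le\varepsilon(T_{n+1})$. Start from the Yudovich solution with datum $A_{1/N}u_0$. Apply Lemma 2.4 successively on $J_{N-1},\dots,J_0$, with $\delta=\delta_n$ on $J_n$. By (1.8), one bound $B$ serves for all steps and all $N$.

The result $u^N$ is an $\varepsilon$-subsolution. By (iii), its vorticity is bounded on $\mathbb R^2\times J_n$ independently of $N\ge n+2$. Hence the subsequence given by Lemma 1.5(i) converges in $L^2_{loc}$ for positive times. Its limit is an $\varepsilon$-subsolution with datum $u_0$. ∎

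**Lemma 2.6.** *For every profile $\eta$ there is a profile $\varepsilon$ with the following property. Given an $\varepsilon$-subsolution $u$ and $t_1\in(0,T)$, there is a solution $\tilde u$ with the same datum such that, for $F=M$ and $F=E$,*
$$F_{\tilde u}(t)\le F_u(0)+\eta(t)\quad\text{for all }t>0, \tag{2.5}$$
*and $F_{\tilde u}(t)\le\sup_{[t_1,T]}F_u+\eta(t)$ for $t\ge t_1$.*

*Proof.* First, $E_u$ is continuous on $(0,T]$. Indeed, for $v=u_{kin}$, Lemma 1.3(i) gives $\|A_r(v(t)-v(s))\|_2\le C|t-s|r^{-2}$, while $\|v-A_rv\|_2\le Cr\|\omega(v)\|_2$.

Take $\varepsilon=\delta_n$ on $(T_{n+1},T_n]$, with $\delta_n$ decreasing and small in terms of $\eta(T_{n+1})$. Divide $J_n$ into finitely many intervals on which $E_u$ oscillates by at most $\delta_n$, making $t_1$ a division point. On each interval apply Proposition 2.3 with $\bar E=\max E_u+\delta_n$, $d=2\delta_n$ and $\kappa=1$. Both suprema increase by at most $C\sqrt{\delta_n}$. The resulting solution is bounded and agrees with $u$ at every $T_n$, so it attains the datum. ∎

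### 2.3 The inequalities in the mean

Call a solution on $[0,t_1]$ *sharp* if $M_u\le M_u(0)$ and $E_u\le E_u(0)$ on that interval.

**Proposition 2.7.** *Let $u_0\in X_0$, $t_1\in(0,T)$ and $F\in\{M,E\}$. Suppose that $u_0$ has no sharp solution on $[0,t_1]$. Then there is $g>0$ such that, for every profile $\eta$, some solution $u$ with datum $u_0$ satisfies (2.5) for both mass and energy, together with*
$$F_u\le F_u(0)-g\qquad\text{on }[t_1,T].$$

The point is that $g$ does not depend on $\eta$.

*Proof.* Suppose not. For each $k$, choose a profile $\eta_k\le1/k$ for which no such solution exists with $g=1/k$. Let $\varepsilon_k$ be the profile that Lemma 2.6 assigns to $\eta_k$. We may assume that $\varepsilon_k\le1/k$ and that $\varepsilon_k$ decreases in $k$.

By Lemma 2.5 there are $\varepsilon_k$-subsolutions $u_k$ with datum $u_0$. By Lemma 1.5(i) we may assume that they converge to some $u$ with $M_u\le M_u(0)$ and $E_u\le E_u(0)$. We show that $u$ solves the Euler equations on $J=[a,t_1]$ for every $a\in(0,t_1)$, which contradicts the hypothesis.

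Passing to a subsequence, assume that
$$d_l=\lim_{k\to\infty}\frac1{|J|}\int_JD^F_{r_l}(u_k(t))\,dt$$
exists for every $l$. We claim that $\liminf_ld_l=0$.

Otherwise $d_l>4g>0$ for all $l\ge l_0$. Fix $k_0\ge1/g$ and $\delta>0$ with $2\delta\le\min\{g,\varepsilon_{k_0}(a)\}$, and let $l_1$ be given by Lemma 2.4. Take $k\ge k_0$ so large that $\varepsilon_k\le\delta$ and the averages above exceed $3g$ for $l_0\le l\le l_1$. Lemma 2.4 turns $u_k$ into an $\varepsilon_{k_0}$-subsolution with $F\le F(0)-2g$ on $[t_1,T]$. Lemma 2.6 then gives a solution satisfying (2.5) with $\eta_{k_0}$, and with $F\le F(0)-g$ on $[t_1,T]$. This contradicts the choice of $\eta_{k_0}$ and proves the claim.

*Case $F=E$.* Since $\inf\hat\varphi>-1$, Plancherel's theorem gives $\|v-A_rv\|_2^2\le CD_r^E(u)$ for $v=u_{kin}$. For fixed $r$ and $t$, $A_ru_k(t)\to A_ru(t)$ locally uniformly. The claim therefore implies $u_k\to u$ in $L^2(J;L^2_{loc})$, and we can pass to the limit in the equation.

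*Case $F=M$.* Write $\omega_k=\omega(u_k)$ and $\omega=\omega(u)$. The nonnegative function $A_r|\omega_k|-|A_r\omega_k|$ has integral $D_r^M(u_k)$. Thus, for $0\le\chi\in C_c^\infty$,
$$\int\chi|\omega_k|\le\int\chi|A_r\omega_k|+\|\chi\|_\infty D^M_r(u_k)+C_\chi r,\qquad \lim_k\int\chi|A_r\omega_k|\le\int\chi\,d|\omega|+C_\chi r .$$
The claim gives
$$\limsup_k\int_J\!\int\chi|\omega_k|\,dx\,dt\le\int_J\!\int\chi\,d|\omega|\,dt .$$
On the other hand, $\liminf_k\int\chi|\omega_k(t)|\ge\int\chi\,d|\omega(t)|$ for each $t$. So these functions of $t$ converge in $L^1(J)$. Along a diagonal subsequence, $|\omega_k(t)|\to|\omega(t)|$ vaguely for almost every $t\in J$. Lemma 1.3(ii) and dominated convergence allow us to pass to the limit in the equation. ∎

**Proposition 2.8.** *For every $u_0\in X_0$ and every profile $\eta$, there are solutions $u^1,u^2,\dots$ with datum $u_0$, each satisfying (2.5), such that for all $t$*
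$$\sum_{n\ge1}2^{-n}M_{u^n}(t)\le\|\omega(u_0)\|_{\mathcal M},\qquad\sum_{n\ge1}2^{-n}E_{u^n}(t)\le\|u_{0,kin}\|_2^2 .$$

*Proof.* Order the sharp solutions with datum $u_0$ on intervals $[0,t_*]$, $0\le t_*\le T$, by extension. Every chain has an upper bound: its union is bounded by (1.8) and has a weak limit at the final time, where the inequalities persist by lower semicontinuity. Zorn's lemma gives a maximal element $u$.

If $t_*=T$, take $u^n=u$ for all $n$. Otherwise $u(t_*)$ has no sharp solution on any interval of positive length. It suffices to prove the proposition for this datum and the final time $T-t_*$, and to concatenate with $u$. We may therefore assume $t_*=0$.

Put $t_n=T/(n+1)$, and let $F^n=M$ for odd $n$ and $F^n=E$ for even $n$. Let $g_n$ be given by Proposition 2.7 for $t_n$ and $F^n$. The function
$$\zeta(t)=\min_{F\in\{M,E\}}\ \sum_{n:\,F^n=F,\ t_n\le t}2^{-n}g_n$$
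is nondecreasing and positive for $t>0$. Choose $u^n$ by Proposition 2.7 with the profile $\min\{\eta,\zeta\}$. For either choice of $F$,
$$\sum_n2^{-n}\big(F_{u^n}(t)-F_{u^n}(0)\big)\le\zeta(t)-\sum_{n:\,F^n=F,\ t_n\le t}2^{-n}g_n\le0 .\qquad∎$$

### 2.4 The energy inequality along trajectories

**Proposition 2.9.** *For every $\varepsilon\in(0,1]$, every $u_0\in X_0$ is the datum of a solution satisfying (1.4).*

*Proof.* Put $E_0=\|u_{0,kin}\|_2^2$ and $M_0=\|\omega(u_0)\|_{\mathcal M}$. Let $\mathcal G$ be the set of subsolutions with datum $u_0$ for which $E_u+|Q|\le E_0$ and $M_u\le M_0$. By (1.8) and Lemma 1.5, $\mathcal G$ is sequentially compact and closed under countable convex combinations. It is nonempty, since it contains a limit of the Yudovich solutions with data $A_{1/n}u_0$.

Fix a small $d_0>0$. For $j\ge0$ put $d_j=16^{-j}d_0$ and
$$\tau_j=\inf\{t:\ E_u(t)\le E_0-d_j\text{ for some }u\in\mathcal G\},$$
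with $\tau_j=T$ if the set is empty. The $\tau_j$ decrease to some $\tau_\infty\ge0$.

If $\tau_j<T$, Lemma 1.5(i) shows that the infimum is attained by some $u\in\mathcal G$. After time $\tau_j$, replace $u$ by an element of the corresponding set for the datum $u(\tau_j)$. This yields $(u^j,Q^j)\in\mathcal G$ with
$$E_{u^j}(\tau_j)\le E_0-d_j,\qquad E_{u^j}+|Q^j|\le E_0-d_j\quad\text{on }(\tau_j,T].$$
If $\tau_j=T$, let $u^j\in\mathcal G$ be arbitrary. Put $\bar u=\sum_{j\ge0}2^{-j-1}u^j\in\mathcal G$.

On $[0,\tau_\infty)$ we have $E_{\bar u}\ge E_0$, so the defect $\bar Q$ vanishes there. On a nonempty interval $(\tau_{j+1},\tau_j)$ we have
$$E_{\bar u}>E_0-d_j,\qquad E_{\bar u}+|\bar Q|\le E_0-2^{-j-2}d_{j+1}=E_0-2^{-j-6}d_j .$$
The first inequality holds by the definition of $\tau_j$, because $\bar u\in\mathcal G$. Apply Proposition 2.3 on this interval with $d=d_j$, $\kappa=2^{-j-6}$ and $\bar E=E_0-\kappa d$. We get a solution with energy at most $E_0$ and mass at most
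$$M_0+C\,2^{3(j+6)/2}\,4^{-j}\sqrt{d_0}\le M_0+C'\sqrt{d_0}.$$
The pieces are uniformly bounded and agree with $\bar u$ at their endpoints. They therefore join to a solution on $[0,\tau_0]$, which satisfies (1.4) if $C'\sqrt{d_0}\le\varepsilon$.

If $\tau_0<T$, then $E_{\bar u}(\tau_0)\le E_0-d_0/2$ and $M_{\bar u}(\tau_0)\le M_0$. Continue from $\bar u(\tau_0)$ by Lemmas 2.5 and 2.6, with the constant profile $\eta=\min\{d_0/2,\varepsilon\}$. ∎

### 2.5 Measurable selection

*Proof of Theorem 1.1, I) and II).* For each $B$, the paths with $\sup_t\|u(t)\|_{X_0}\le B$ form a closed subset of $\mathcal X$. On this set, $m(u(t))$, $\|u_{kin}(t)\|_2$, $M_u(t)$, $\int u\otimes u:\nabla\xi\,dx$ and the integral in (1.1) are Borel functions of $(u,t)$. The equation needs to be checked only for rational $t$ and countably many $\xi$. So the solutions form a Borel set $\mathcal U\subset\mathcal X$.

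Let $\mathcal A\subset X_0\times\mathcal U^{\mathbb N}$ consist of the pairs $(u_0,(u^n))$ that satisfy the conclusion of Proposition 2.8. By lower semicontinuity, continuity of $\eta$ and Fatou's lemma, the inequalities need to be checked only at rational times. Thus $\mathcal A$ is Borel, and all its sections over $X_0$ are nonempty.

The Jankov–von Neumann theorem [K, Theorems 18.1 and 21.10] states that a Borel subset of a product of standard Borel spaces with nonempty sections has a universally measurable selector. Let $u_0\mapsto(u^n[u_0])_n$ be such a selector, and put
$$\rho^{u_0}=\sum_{n\ge1}2^{-n}\delta_{u^n[u_0]},\qquad\rho=\int\rho^{u_0}\,d\mu_0(u_0).$$
Then $\rho(\mathcal U)=1$, $\Pi_0\rho=\mu_0$, and (1.2) holds.

By (1.1) and (1.2), the function $y(t)=\int\|u_{kin}(t)\|_2^2\,d\rho^{u_0}$ satisfies $y(t)\le y(0)+2\Lambda|m|\int_0^ty\,ds$. Gronwall's lemma, the Cauchy–Schwarz inequality and integration against $\mu_0$ give (1.3).

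For II), apply the same selection theorem to the Borel set of pairs $(u_0,u)\in X_0\times\mathcal U$ with $u(0)=u_0$ and (1.4). Its sections are nonempty by Proposition 2.9. Let $\rho$ be the image of $\mu_0$ under the selector. ∎

## 3 Statistical solutions of the Euler equations in phase space

The exponential factor in (1.8) can be avoided by adapting the stationary field to the circulation.

**Lemma 3.1.** *A solution with $E_u\le E_u(0)+1$ satisfies*
$$\|u_{kin}(t)\|_2^2\le C\big(1+\|u_{0,kin}\|_2^2+m^2\log(2+|m|)\big),$$
*where $C$ depends only on $T$ and $\Sigma$.*

*Proof.* Put $L^2=1+|m|$ and $\Sigma'=L^{-1}\Sigma(\cdot/L)$. Then $\Sigma-\Sigma'\in Y$, $\|\Sigma-\Sigma'\|_2^2\le C\log(2+|m|)$ and $|m|\,\|\nabla\Sigma'\|_\infty\le\Lambda$. Let $v'=u-m\Sigma'$. Expanding the squares gives
$$\|v'(t)\|_2^2-\|v'(0)\|_2^2+2m\langle v'(t)-v'(0),\Sigma'\rangle=E_u(t)-E_u(0)\le1 .$$
By (1.7) with $\Sigma'$ in place of $\Sigma$,
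$$\|v'(t)\|_2^2\le\|v'(0)\|_2^2+1+2\Lambda\int_0^t\|v'\|_2^2\,ds .$$
Gronwall's lemma completes the proof. ∎

*Proof of Theorem 1.1, III).* Let $\mathfrak m(u_0)$ be the integrand in (1.5), and put $\rho_t=\Pi_t\rho$. In both I) and II), $\rho$-almost every trajectory satisfies $M_u\le M_u(0)+1$ and $E_u\le E_u(0)+1$. By (1.6) and Lemma 3.1, for $\xi\in Y$,
$$\Big|\int u(t)\otimes u(t):\nabla\xi\,dx\Big|\le C_\xi\min\{M_u(t)^2,\|u(t)\|_{\mathbb E}^2\}\le C'_\xi\big(1+\mathfrak m(u(0))\big).$$
The right-hand side is $\rho$-integrable, which gives the required integrability.

Each $\rho_t$ is carried by $X_0\subset\mathbb E$. Continuity of $t\mapsto\int\psi\,d\rho_t$ follows from dominated convergence. Along every solution the chain rule gives
$$\Phi(u(t))=\Phi(u(t'))+\int_{t'}^t\!\int u\otimes u:\nabla\Phi'(u)\,dx\,ds .$$
Integrating against $\rho$ and applying Fubini's theorem yields (1.9). ∎

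**Remark 3.2.** In I), the trajectories coincide up to the end of a maximal sharp solution. Randomness is needed afterwards because removing a concentration costs a little vorticity before it saves any. In the mean, this cost is paid by trajectories that made their saving earlier. Whether a single trajectory can always satisfy both bounds exactly remains open.
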